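\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\kk}{{\bf k}}
\newcommand{\EL}{{\rm EL}}
\newcommand{\LE}{\kk((x^{-1}))^{\rm LE}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\title[Comparing EL and LE series]{A short comparison of Exponential-Logarithmic and Logarithmic-Exponential series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhlmann and Tressl showed that the field of logarithmic-exponential series embeds, as an exponential field, in the fields of exponential-logarithmic series, and that there is no embedding in the opposite direction. We prove both statements directly from the definitions. The first takes one induction. The second takes a diagonal argument, which replaces the use of composition, compositional inversion and levels, and works for every non-trivial group of monomials and every prelogarithmic section. Over the reals, the same argument distinguishes the two kinds of fields already as ordered additive groups.
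\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-archimedean field of generalized power series never carries a surjective logarithm \cite{KKS}. Exponential fields of series are therefore built as unions of such fields, and two ways of doing so have become standard. The LE-series of van den Dries, Macintyre and Marker \cite{DMM1}, \cite{DMM2}, which go back to Dahn and G\"oring \cite{DG} and are closely related to the transseries of \'Ecalle \cite{E}, are obtained by adjoining exponentials first and logarithms afterwards. For the EL-series (see \cite{K}, and also \cite{KS}) one begins with a series field in which all logarithms exist, and then adjoins exponentials.

The two constructions were compared by Kuhlmann and Tressl \cite{KT}. They embed the LE-series field in each of the EL-series fields $\kk((\Gamma^{\kk}))^{\sigma\EL}$ recalled in Example \ref{sigma} below \cite[Sections 7--10]{KT}, and they prove that none of these fields has an exponential $\kk$-embedding in the LE-series field \cite[Theorem 11.4]{KT}. For the latter they consider the image of the series $X+\Log X+\Log\Log X+\cdots$ under a hypothetical embedding $\varphi$. In order to control it, they normalize $\varphi$ by means of the composition of LE-series and the existence of compositional inverses, and they conclude with the theory of levels \cite[6.2, 6.3, 6.21, 6.27, 6.28]{DMM2}.

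We show that none of this is needed if the series is chosen \emph{after} the embedding. The LE-series field is the union of a chain $L_0\subseteq L_1\subseteq\cdots$, and the infinite elements of $L_m$ all dominate $\log_{m+1}x$. Given $\varphi$, we pick monomials $g_0>g_1>\cdots$ whose images decrease so fast that the image of $\sum g_j$ can lie in no $L_m$. This is the familiar diagonal argument behind Baire's theorem, and it applies to all prelogarithmic series fields at once.

The idea of using a decreasing sum of infinite monomials as the obstruction is that of \cite{KT}; for sums of iterated logarithms see also \cite{ADH1}. Our proof of the positive statement is a shortening rather than a new method. It follows the recursion by which substitution maps are defined in \cite{DMM2}, and by which LE-series are placed in the surreal numbers in \cite{ADH3} and \cite[Theorem 4.11]{BM}. Its induction hypothesis is a form of condition $(\dagger)$ of \cite[Lemma 8.2]{KT}. Since we map the LE-series field directly, we do not have to rebuild it inside the EL-series field, nor to extend and invert a shift morphism there. From the literature we use only the constructions of the fields being compared.

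The plan is the following. Sections \ref{secEL} and \ref{secLE} recall these constructions, and the latter ends with two elementary estimates. Section \ref{secin} gives the embedding (Theorem \ref{embedding}). Section \ref{secdiag}, which is independent of Section \ref{secin}, gives the non-embedding result (Theorem \ref{main}).

\section{Reminder on EL-series.}\label{secEL}

We fix an ordered field $\kk$ and an isomorphism of ordered groups $\log:\kk^{>0}\lra\kk$, with inverse $\exp$. Iterates of a map are indicated by a subscript, as in $\log_n$.

For a multiplicative ordered abelian group $G$, let $\kk((G))$ be the field of series $f=\sum f_g\,g$ with coefficients in $\kk$ and anti well ordered support \cite{N}. If $f\neq0$, then $v(f):=\max\supp f$ is its leading monomial, and the sign of $f$ is that of its leading coefficient. For $S\subseteq G$, the series with support in $S$ form the subspace $\kk((S))$.

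\begin{Def}
In an ordered field extension of $\kk$ we write $f\preceq h$ if $|f|\leq c|h|$ for some $c\in\kk^{>0}$. We write $f\prec h$ if $h\preceq f$ fails, and $f\asymp h$ if $f\preceq h\preceq f$.
\end{Def}

For non-zero series, $f\preceq h$ means $v(f)\leq v(h)$. Every $\kk$-embedding of ordered fields preserves and reflects $\preceq$. If $\kk$ is archimedean, then so does every embedding of ordered additive groups.

\begin{Def}[\cite{K}, {\cite[Sections 3, 5, 6]{KT}}]
A {\it prelogarithmic section} is an embedding of ordered groups $l:G\lra\kk((G^{>1}))$. It determines a map $\Log:\kk((G))^{>0}\lra\kk((G))$ by
\[
\Log\big(g\,c\,(1+\eps)\big):=l(g)+\log c+\sum_{i\geq1}(-1)^{i-1}\frac{\eps^i}{i}
\qquad(g\in G,\ c\in\kk^{>0},\ \eps\prec1).
\]
Let $G^{\#}\supseteq G$ be a multiplicative copy of $\kk((G^{>1}))$, so that $l$ extends to an isomorphism of ordered groups $l^{\#}:G^{\#}\lra\kk((G^{>1}))$. Then $l^\#$ is a prelogarithmic section for $G^\#$, and iteration gives groups $G=G^{\#0}\subseteq G^{\#1}\subseteq\cdots$. The {\it EL-series field} is
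\[
\kk((G))^{\EL}:=\bigcup_n\kk((G^{\#n})).
\]
\end{Def}

On this field, $\Log$ is an isomorphism from the ordered group of positive elements onto the ordered additive group. By construction, its inverse $\Exp$ satisfies
\begin{equation}\label{ExpEL}
\Exp\big[\kk(((G^{\#n})^{>1}))\big]=G^{\#(n+1)},\qquad
\Exp(c+\eps)=\exp(c)\sum_{i\geq0}\frac{\eps^i}{i!}
\end{equation}
for $c\in\kk$ and $\eps\prec1$.

\begin{Ex}\label{sigma}
Let $\Gamma\neq\emptyset$ be a totally ordered set, and let $\sigma:\Gamma\lra\Gamma$ be an order embedding with $\sigma(\gamma)<\gamma$ for all $\gamma$. Let $\Gamma^{\kk}$ be the anti-lexicographically ordered group of formal products $\prod x_\gamma^{r_\gamma}$ with $r_\gamma\in\kk$ and anti well ordered support. The section
\[
l_\sigma\Big(\prod x_\gamma^{r_\gamma}\Big):=\sum r_\gamma\,x_{\sigma(\gamma)}
\]
gives the EL-series field $\kk((\Gamma^{\kk}))^{\sigma\EL}$. One may also restrict $l_\sigma$ to any subgroup $G$ containing all $x_\gamma$. The group of {\it logarithmic words} is such a subgroup: it consists of the products with finite support, for $\Gamma=\{\gamma_0>\gamma_1>\cdots\}$ and $\sigma(\gamma_i)=\gamma_{i+1}$. In all these cases the {\it growth condition}
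\begin{equation}\label{growth}
v(l(g))<g\qquad\text{for all }g\in G^{>1}
\end{equation}
holds.
\end{Ex}

\section{Reminder on LE-series.}\label{secLE}

We follow \cite[pp.~67--72]{DMM2}; for $\kk=\R$ see also \cite[Appendix A]{ADH2}.

\begin{Def}
Put $G_{-1}:=\{1\}$, and let $G_0:=\{x^r\mid r\in\kk\}$ be a multiplicative copy of $\kk$. Given $G_n$, put
\[
K_n:=\kk((G_n)),\qquad A_n:=\kk((G_n^{>G_{n-1}})),\qquad G_{n+1}:=G_n\times E(A_n).
\]
Here $G_n^{>G_{n-1}}$ is the set of elements of $G_n$ above all of $G_{n-1}$, and $E(A_n)$ is a multiplicative copy of $A_n$. The order on $G_{n+1}$ is anti-lexicographic: $gE(a)>1$ if and only if either $a>0$, or $a=0$ and $g>1$. Put $K:=\bigcup_nK_n$; this is the field $\kk((x^{-1}))^{\rm E}$.
\end{Def}

Each $G_n$ is convex in $G_{n+1}$. Hence every $f\in K_n$ has a unique decomposition $f=a_0+\cdots+a_n+c+\eps$ with $a_i\in A_i$, $c\in\kk$ and $\eps\prec1$. The exponential of $K$ is
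\begin{equation}\label{ExpLE}
E(f):=E(a_0)\cdots E(a_n)\,\exp(c)\sum_{i\geq0}\frac{\eps^i}{i!}\,.
\end{equation}
A positive element of $A_n$ is sent by $E$ to a monomial above $G_n$. So, by induction,
\begin{equation}\label{tower}
E_n(x)\in G_n^{>G_{n-1}}\qquad(n\geq0).
\end{equation}

\begin{Def}
An embedding $\theta$ of ordered groups of monomials extends to the series fields by $\theta(\sum f_g\,g):=\sum f_g\,\theta(g)$. A map between fields of the form $K$ or $\kk((G))^{\EL}$ is called {\it termwise} if it sends each series field of the defining chain of its domain, in this manner, into a series field of the defining chain of its target.
\end{Def}

Termwise maps are $\kk$-embeddings of ordered fields. They commute with $\eps\mapsto\sum\eps^i/i!$ for $\eps\prec1$, and they are closed under composition.

Substitution of $E(x)$ for $x$ is the termwise map $\Phi:K\lra K$ which commutes with $E$ and satisfies $\Phi(x^r)=E(rx)$. The {\it LE-series field} $\LE$ is the direct limit of $K\xrightarrow{\Phi}K\xrightarrow{\Phi}\cdots$. That is, it is the union of a chain $K=L_0\subseteq L_1\subseteq\cdots$, and there are $\kk$-isomorphisms of ordered fields $\lambda_m:K\lra L_m$ which commute with $E$ and satisfy
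\begin{equation}\label{limit}
\lambda_0={\rm id},\qquad\lambda_m=\lambda_{m+1}\circ\Phi.
\end{equation}
The exponential $E$ maps $\LE$ onto its positive elements, and we denote the inverse by $\log$. We put $\ell_m:=\lambda_m(x)$. By (\ref{limit}) we have $\ell_m=E(\ell_{m+1})$, so $\ell_m=\log_mx$.

In both kinds of fields the logarithm of an element $>\kk$ is again $>\kk$, so that all its iterated logarithms exist. The next two estimates are well known. They are all that Section \ref{secdiag} needs to know about the size of LE-series.

\begin{Lem}\label{estimates}
Let $m\geq0$.

\noindent{\rm(1)} If $f\in L_m$ and $f\succ1$, then $f\succ\ell_{m+1}$.

\noindent{\rm(2)} If $f\in\LE$ and $f>\kk$, then $\log_nf<\ell_m$ for some $n$.
\end{Lem}

\begin{proof}
(1). Write $f=\lambda_m(h)$, so $v(h)>1$. As $G_0$ is convex in every $G_n$, there is $r\in\kk^{>0}$ with $v(h)\geq x^r$. Since $E(rx)$ is a monomial above $G_0$, we get
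\[
f\succeq\lambda_m(x^r)=\lambda_{m+1}(E(rx))\succ\lambda_{m+1}(x)=\ell_{m+1}.
\]
(2). Write $f=\lambda_p(h)$ with $p\geq m$. By (\ref{tower}), $h<E_n(x)$ for some $n$. Thus $f<E_n(\ell_p)$, and $\log_nf<\ell_p$. Finally $\ell_p\leq\ell_m$ by (1).
\end{proof}

\section{Mapping the LE-series field into an EL-series field.}\label{secin}

In this section we assume that $G$ contains monomials
\begin{equation}\label{chain}
t_0>t_1>t_2>\cdots>1\qquad\text{with}\qquad l(t_m)=t_{m+1}\quad(m\geq0).
\end{equation}
This holds for all the fields of Example \ref{sigma}: fix $\gamma\in\Gamma$ and take $t_m:=x_{\sigma_m(\gamma)}$. We first substitute $t_m$ for $x$ in the elements of $K$.

\begin{Prop}\label{substitution}
For each $m\geq0$ there is exactly one termwise map $\theta_m:K\lra\kk((G))^{\EL}$ such that $\theta_m\circ E=\Exp\circ\,\theta_m$ and $\theta_m(x^r)=\Exp(r\,t_{m+1})$ for all $r\in\kk$.
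\end{Prop}

\begin{proof}
The values of such a map on $G_n$ determine those on $K_n$, hence those on $E(A_n)$, hence those on $G_{n+1}$. This proves uniqueness.

For existence we construct embeddings of ordered groups $\theta:G_n\lra G^{\#(n+1)}$, each extending the preceding one, such that
\begin{equation}\tag{$*_n$}
\Log\theta(g)\prec\theta(h)\qquad\text{for all }g\in G_n,\ h\in G_n^{>G_{n-1}}.
\end{equation}
Put $\theta(x^r):=\Exp(r\,t_{m+1})$, which lies in $G^{\#1}$ by (\ref{ExpEL}). For $s\in\kk^{>0}$ we have $t_{m+2}<s\,t_{m+1}$, and applying $\Exp$ gives $t_{m+1}<\theta(x^s)$. Both sides are monomials, so $r\,t_{m+1}\prec\theta(x^s)$ for all $r\in\kk$. This is $(*_0)$.

Given $\theta$ on $G_n$, extend it termwise to $K_n$ and put
\[
\theta(gE(a)):=\theta(g)\Exp\theta(a)\qquad(g\in G_n,\ a\in A_n).
\]
By (\ref{ExpEL}) this is a homomorphism $G_{n+1}\lra G^{\#(n+2)}$, and
\begin{equation}\label{twoterms}
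\Log\theta(gE(a))=\Log\theta(g)+\theta(a).
\end{equation}
If $a\neq0$, then $\Log\theta(g)\prec\theta(v(a))\asymp\theta(a)$ by $(*_n)$, so (\ref{twoterms}) has the sign of $a$. Hence $\theta$ is an order embedding of $G_{n+1}$. Now let $h\in G_{n+1}^{>G_n}$. Then $\theta(a)\prec\theta(h)$, and $\Log\theta(g)\prec\theta(E_n(x))\prec\theta(h)$ by (\ref{tower}) and $(*_n)$. So (\ref{twoterms}) gives $(*_{n+1})$.

Let $\theta_m$ be the resulting termwise map on $K$. It commutes with the exponentials on each $A_n$ by definition, and therefore on $K$ by (\ref{ExpEL}) and (\ref{ExpLE}).
\end{proof}

\begin{Thm}\label{embedding}
Under assumption {\rm(\ref{chain})} there is a $\kk$-embedding of ordered fields $\Theta:\LE\lra\kk((G))^{\EL}$ which commutes with the exponentials and sends $\ell_m$ to $t_m$ for all $m$. In particular, $\LE$ embeds in the EL-series field over the logarithmic words and in every $\kk((\Gamma^{\kk}))^{\sigma\EL}$.
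\end{Thm}

\begin{proof}
Note that $\theta_m(x)=\Exp(t_{m+1})=t_m$. The map $\theta_{m+1}\circ\Phi$ is termwise, commutes with the exponentials, and sends $x^r$ to $\theta_{m+1}(E(rx))=\Exp(r\,t_{m+1})$. By uniqueness it equals $\theta_m$. In view of (\ref{limit}), the embeddings $\theta_m\circ\lambda_m^{-1}$ of the fields $L_m$ extend one another. Let $\Theta$ be their union.
\end{proof}

\begin{Rem}
Let $\psi$ be a termwise endomorphism of $\kk((G))^{\EL}$ which commutes with $\Exp$ and sends each $t_m$ to $t_{m+1}$, such as the map $\psi^{\EL}$ of \cite[Section 10]{KT}. Uniqueness gives $\psi\circ\theta_m=\theta_{m+1}$. So, under $\Theta$, the map $\psi$ corresponds to the automorphism $\lambda_m(f)\mapsto\lambda_{m+1}(f)$ of $\LE$, whose inverse extends $\Phi$. This recovers the description of composition with $E(x)$ given there.
\end{Rem}

\begin{Rem}
Some assumption on the growth of $l$ is necessary in Theorem \ref{embedding}. If one takes $\sigma={\rm id}$ in Example \ref{sigma}, then for $f>\kk$ in $\kk((G^{\#n}))$ we have $v(\Log_nf)\in G$, and so $\Log_{n+1}f\asymp x_\gamma\asymp\Log_{n+2}f$ for some $\gamma$. Since $\ell_{n+1}\succ\ell_{n+2}$, no such $f$ can be the image of $x$.
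\end{Rem}

\section{The diagonal series.}\label{secdiag}

From now on $G\neq\{1\}$ is an arbitrary ordered abelian group. The following lemma involves neither products nor logarithms in $\kk((G))$, and the map in it is not assumed to respect infinite sums.

\begin{Lem}\label{diagonal}
Let $\varphi:\kk((G))\lra\LE$ be an additive map with $\varphi(1)=1$ which preserves and reflects $\preceq$. Then there is $m$ such that $\varphi(g)\succ\ell_m$ for all $g\in G^{>1}$.
\end{Lem}

\begin{proof}
Suppose not. Starting with $m_0:=0$, we can then choose alternately $g_j\in G^{>1}$ and $m_{j+1}>m_j$ such that
\[
\varphi(g_j)\preceq\ell_{m_j+1}\qquad\text{and}\qquad\varphi(g_j)\in L_{m_{j+1}}.
\]
As $\varphi(g_j)\succ1$, Lemma \ref{estimates}(1) gives $\varphi(g_j)\succ\ell_{m_{j+1}+1}\succeq\varphi(g_{j+1})$. Hence $g_0>g_1>\cdots$, and $s:=\sum_jg_j$ belongs to $\kk((G))$. Choose $j$ with $\varphi(s)\in L_{m_j}$. Then
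\[
f:=\varphi(s)-\varphi(g_0)-\cdots-\varphi(g_{j-1})
\]
lies in $L_{m_j}$. But $f=\varphi(g_j+g_{j+1}+\cdots)\asymp\varphi(g_j)$, so $1\prec f\preceq\ell_{m_j+1}$. This contradicts Lemma \ref{estimates}(1).
\end{proof}

\begin{Thm}\label{main}
Let $G\neq\{1\}$ and let $l$ be any prelogarithmic section of $\kk((G))$. No $\kk$-embedding of ordered fields $\kk((G))\lra\LE$ commutes with the logarithms. Consequently there is no exponential $\kk$-embedding of ordered fields from $\kk((G))^{\EL}$, and in particular none from $\kk((\Gamma^{\kk}))^{\sigma\EL}$, into $\LE$. If $\kk$ is archimedean, the same holds for embeddings which need not fix $\kk$.
\end{Thm}

\begin{proof}
Let $\varphi$ be such an embedding of $\kk((G))$. Lemma \ref{diagonal} applies to it; take $m$ as in that lemma. Pick $y\in G^{>1}$. Then $\varphi(y)>\kk$, so $\log_n\varphi(y)<\ell_m$ for some $n$ by Lemma \ref{estimates}(2). The series $\Log_ny$ lies in $\kk((G))$ and is $>\kk$. Its leading monomial $g$ is therefore in $G^{>1}$, and
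\[
\varphi(g)\asymp\varphi(\Log_ny)=\log_n\varphi(y)\preceq\ell_m,
\]
contrary to the choice of $m$. An exponential embedding of $\kk((G))^{\EL}$ commutes with the logarithms, so its restriction to $\kk((G))$ is excluded by what we have just shown.
\end{proof}

The logarithm served only to produce monomials with small images. For a surjective map it can be dispensed with.

\begin{Cor}
Let $\kk=\R$ and assume the growth condition {\rm(\ref{growth})}. Then $\R((G))^{\EL}$ and $\R((x^{-1}))^{\rm LE}$ are not isomorphic as ordered additive groups, let alone as ordered fields.
\end{Cor}

\begin{proof}
We first repeat a computation from \cite[Example 6.4]{KT}. Let $h\in G^{\#}$, $h>1$, and put $g:=v(l^{\#}(h))\in G^{>1}$. By (\ref{growth}) we have $l(g)\prec g\asymp l^{\#}(h)$. Since $l^\#(h)>0$, this gives $l(g)<l^{\#}(h)$, that is, $g<h$. Thus $G^{\#}$ inherits (\ref{growth}), and $G^{>1}$ is coinitial in $(G^{\#})^{>1}$. By induction, $G^{>1}$ is coinitial in every $(G^{\#n})^{>1}$.

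Suppose that $\varphi:\R((G))^{\EL}\lra\R((x^{-1}))^{\rm LE}$ is an isomorphism of ordered additive groups. Dividing by $\varphi(1)$, we may assume $\varphi(1)=1$. For each $m$ we have $\varphi^{-1}(\ell_m)\succ1$, so there is $g\in G^{>1}$ with $g\preceq\varphi^{-1}(\ell_m)$, that is, $\varphi(g)\preceq\ell_m$. This contradicts Lemma \ref{diagonal}.
\end{proof}

\end{document}
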